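# Finite subgroups of the Morava stabilizer group and Euler characteristics of finite spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be any prime, let $h\ge 1$, and let $X$ be a finite $p$-local spectrum of type greater than $h$. We prove that $\sum_i(-1)^i\log_p|BP\langle h\rangle_iX|$ is divisible by the order of every finite $p$-subgroup of the height $h$ Morava stabilizer group. This proves the divisibility half of Levy's conjectural formula for Chebolu's integers $l_n$, at all primes and all heights.

## 1. Introduction

All spectra are $p$-local. Let $\mathcal C_0$ be the category of finite spectra, and let $\mathcal C_n$ be the subcategory of those $X$ with $K(n-1)_*X=0$. By Hopkins–Smith [HS] and Thomason [Th], the nonzero triangulated subcategories of $\mathcal C_0$ correspond to the subgroups of the groups $K_0(\mathcal C_n)$.

For $n\geq1$, Chebolu [Ch] introduced the homomorphism
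$$\chi_n\colon K_0(\mathcal C_n)\to\mathbb Z,\qquad \chi_n(X)=\sum_i(-1)^i\log_p|BP\langle n-1\rangle_iX|.$$
Writing $l_n\mathbb Z$ for its image, he obtained the dense triangulated subcategories
$$\mathcal C_n^k=\{X\in\mathcal C_n:\chi_n(X)\equiv0 \bmod l_nk\}.$$
His main theorem on these is that they all contain $\mathcal C_{n+1}$; equivalently, $\chi_n$ vanishes on $\mathcal C_{n+1}$. He left open which values $\chi_n$ takes on $\mathcal C_n$ itself. He also recorded Ravenel's conjecture that $p^f$ divides $l_{(p-1)f+1}$ for $(p,f)\ne(2,1)$.

Let $\mathbb S_h$ be the automorphism group of the height $h$ Honda formal group over $\mathbb F_{p^h}$. Let $m_p(h)$ be the largest order of a finite $p$-subgroup of $\mathbb S_h$. By Hewett [He],
$$m_p(h)=\begin{cases}1&\text{if }(p-1)\nmid h,\\ 8&\text{if }p=2\text{ and }h\equiv2\bmod 4,\\ p^{1+\nu_p(h)}&\text{otherwise.}\end{cases}$$

### Previous results

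* Levy [Le] computed $K_0(\mathcal C_2)$, settling the conjecture of Adams discussed in [Ch]. With Burklund he announced that $\chi_n$ is an isomorphism after inverting $p$.
* Levy computed $l_{h+1}$ at some low heights, using $ko$ and $tmf$ [Le, Proposition 7.3]. He proposed that $l_{h+1}=m_p(h)$ in general ([Le, Question 7.4], stated as a conjecture in [CH]).
* For $p=2$, Carrick and Hill proved that $2^{1+\nu_2(h)}$ divides $l_{h+1}$ [CH, Theorem 1.3]. They asked whether the quaternion group can be used to constrain $l_{h+1}$ when $h\equiv 2\bmod4$.
* In the other direction, $l_{h+1}=1$ whenever the Smith–Toda complex $V(h)$ exists. See [OA, An] for recent existence results.

### New results

**Theorem A.** *For every prime $p$, every $h\ge1$ and every $X\in\mathcal C_{h+1}$, the integer $\chi_{h+1}(X)$ is divisible by $m_p(h)$. That is, $m_p(h)$ divides $l_{h+1}$.*

At odd primes, to my knowledge, no nontrivial divisor of $l_{h+1}$ was known for any $h>2$. Theorem A gives
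$$p^{1+\nu_p(f)}\mid l_{(p-1)f+1}\qquad\text{for all }f\geq 1.$$
So the sequence $(l_n)$ is unbounded at every prime, and Ravenel's conjecture holds for $f=1$. At $p=2$, Theorem A improves the Carrick–Hill divisor from $4$ to $8$ at the heights $h=6,10,14,\dots$.

I do not prove the reverse divisibility $l_{h+1}\mid m_p(h)$, nor Ravenel's conjecture for general $f$. Those two statements are incompatible with each other.

**Corollary B.** *Let $h\ge1$.*

1. *If $A\in\mathcal C_h$ has a self-map $\Sigma^{i|v_h|}A\to A$, with $i\geq 1$, that is a $K(h)$-equivalence, then $m_p(h)$ divides $i\,\chi_h(A)$.*
2. *Suppose $X$ is finite and $H^*(X;\mathbb F_p)$ is free over the exterior algebra on $Q_0,\dots,Q_h$, with $e$ generators of even degree and $o$ of odd degree. Then $m_p(h)$ divides $e-o$.*

### Method and notation

Fix $h\geq 1$ and put $k=\mathbb F_{p^h}$. Let $E$ be the Morava $E$-theory of the Honda formal group $\Gamma_h$ over $k$. Thus $E_0=\mathbb W(k)[[u_1,\dots,u_{h-1}]]$, with maximal ideal $\mathfrak m$. Fix a nontrivial finite $p$-subgroup $G\subset\mathbb S_h$ and put $T=E^{hG}$. If there is no such subgroup, there is nothing to prove.

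The idea of comparing $\chi_{h+1}$ with an Euler characteristic attached to $T$ comes from [Le] and [CH]. Those papers use connective models of $T$ of finite type, which are not known to exist in general. We work with $T$ itself.

The groups $\pi_i(\tau_{\ge0}T\otimes X)$ are usually infinite, but they are finitely generated over a power series ring. Length has no additive extension to all such modules, as the sequence $0\to k[[x]]\to k[[x]]\to k\to0$ shows. Our main step, Theorem 6.1, is that length does extend when the modules and maps are required to come from finite spectra. The reason is that a one-dimensional $p$-divisible group over an algebraically closed field of characteristic $p$ descends, with all its automorphisms, to a finite field.

## 2. Hilbert series

Put $d_n=|v_n|=2(p^n-1)$ and $I_n=(p,v_1,\dots,v_{n-1})$. For a bounded below graded group $M$ that is a finite $p$-group in each degree, put
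$$\operatorname{Hilb}(M)=\sum_m\log_p|M_m|\,t^m.$$
For $n\ge1$ let $H_n=\operatorname{Hilb}(BP_*/I_n)$, so that $H_{n+1}=(1-t^{d_n})H_n$.

We use Landweber's filtration theorem [La]: a $BP_*BP$-comodule that is finitely presented over $BP_*$ has a finite filtration by subcomodules with quotients of the form $\Sigma^jBP_*/I_r$. This applies to $BP_*X$ for finite $X$.

**Lemma 2.1.** *If $n\ge1$ and $X\in\mathcal C_n$, then $\operatorname{Hilb}(BP_*X)=g(t)H_n$ for some $g\in\mathbb Z[t^{\pm1}]$, and $\chi_n(X)=g(-1)$.*

*Proof.* We have $v_{n-1}^{-1}BP_*X=0$, where $v_0=p$ [Ra1]. So every quotient $\Sigma^jBP_*/I_r$ in a Landweber filtration has $r\ge n$. Such a quotient contributes $t^j\prod_{n\le i<r}(1-t^{d_i})$ to $g$. At $t=-1$ this is $(-1)^j$ if $r=n$, and $0$ if $r>n$.

On the other hand, $\operatorname{Tor}^{BP_*}(BP\langle n-1\rangle_*,BP_*/I_r)$ is additively an exterior algebra over $\mathbb F_p$ on $r-n$ classes of odd total degree. Its Euler characteristic is $1$ if $r=n$, and $0$ if $r>n$. Hence the Künneth spectral sequence
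$$\operatorname{Tor}^{BP_*}(BP\langle n-1\rangle_*,BP_*X)\Rightarrow BP\langle n-1\rangle_*X$$
has a finite $E^2$-page with Euler characteristic $g(-1)$. ∎

Since $H_{n+1}=(1-t^{d_n})H_n$, this recovers Chebolu's theorem that $\chi_n$ vanishes on $\mathcal C_{n+1}$. We will use the case
$$\chi_1(X)=\sum_i(-1)^i\log_p|H_i(X;\mathbb Z_{(p)})|=0\qquad\text{for }X\in\mathcal C_2.\tag{1}$$

## 3. Coherent functors

For a finite spectrum $A$, let $\pi^A$ be the functor $Y\mapsto\pi_0(Y\otimes A)=[DA,Y]$ on the homotopy category of all spectra. A functor is *coherent* if it is the cokernel of $\pi^{A'}\to\pi^A$ for some map $A'\to A$ of finite spectra.

Coherent functors form an essentially small abelian category, the Freyd envelope of $\mathcal C_0$ [Fr]. They are closed under pointwise kernels, cokernels and extensions. In particular, evaluation at any spectrum is exact.

Let $\mathcal B$ be the abelian category of coherent functors that are killed by some power of $p$.

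**Lemma 3.1.** *For finite $A$, the functor $Y\mapsto\pi_i(\tau_{\ge0}Y\otimes A)$ is coherent. It lies in $\mathcal B$ if $A\in\mathcal C_1$.*

*Proof.* The functor is $[Z,\tau_{\ge0}Y]$ with $Z=\Sigma^iDA$. Let $Z^n$ denote the skeleta of $Z$. Replacing $Z$ by $Z/Z^{-2}$ does not change the functor. Since $Z/Z^{-1}$ and $\Sigma(Z^{-1}/Z^{-2})$ are connective, we obtain an exact sequence
$$[\Sigma(Z^{-1}/Z^{-2}),Y]\to[Z/Z^{-1},Y]\to[Z,\tau_{\ge0}Y]\to0.$$
If $A\in\mathcal C_1$, then a power of $p$ kills the identity of $A$. ∎

For coherent $F$, define a graded group $\Psi(F)$ by $\Psi(F)_m=F(\Sigma^{-m}BP)$. Then $\Psi(\pi^A)=BP_*A$, and $\Psi$ is an exact functor to finitely presented comodules. Landweber exactness of $E$ gives
$$F(E)\cong(E_*\otimes_{BP_*}\Psi(F))_0\tag{2}$$
for $F=\pi^A$. By right exactness, (2) holds for all coherent $F$.

The next lemma is a standard argument.

**Lemma 3.2.** *Every finitely generated subcomodule of $\Psi(F)$ equals $\Psi(F')$ for a coherent subfunctor $F'\subset F$.*

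*Proof.* By taking preimages and images, we may assume $F=\pi^A$. Let $N\subset BP_*A$ be the subcomodule, and let $y\in N$ have degree $d$. Represent $y$ by a map $S^d\to BP^{(s)}\otimes A$, where $BP^{(s)}$ is a finite skeleton of $BP$ with even cells. Let $f\colon\Sigma^dD(BP^{(s)})\to A$ be the adjoint map.

On $BP$-homology, $f$ sends a class $\theta\in BP^*(BP^{(s)})$ to $(\theta\otimes1)y$. Every such $\theta$ extends to $BP$, since the cells and the homotopy groups of $BP$ are even. So the image of $BP_*f$ is $BP^*BP\cdot y$. This contains $y$. It lies in $N$ because operations are computed from the coaction.

Now take the sum of the images of these maps $f$ in $\pi^A$, as $y$ runs over generators of $N$. ∎

For the rest of the paper fix $X\in\mathcal C_{h+1}$, and define $F_i\in\mathcal B$ by
$$F_i(Y)=\pi_i(\tau_{\ge0}Y\otimes X).$$

**Proposition 3.3.** *Let $\mu\colon K_0(\mathcal B)\to\mathbb Q$ be a homomorphism such that $\mu(F)=\operatorname{length}_{\mathbb W(k)}F(E)$ whenever $F(E)$ is finite. Then $\mu(F_i)=0$ for almost all $i$, and*
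$$\sum_i(-1)^i\mu(F_i)=(p^h-1)\,\chi_{h+1}(X).$$

*Proof.* **Step 1: $\mu(F)$ depends only on $\operatorname{Hilb}\Psi(F)$.**

Suppose first that $\Psi(F)\cong\Psi(F')$. By Lemma 3.2, the graph of an isomorphism is $\Psi(F'')$ for some $F''\subset F\oplus F'$. The kernels and cokernels of the two projections from $F''$ are killed by $\Psi$, so they vanish on $E$ by (2). Hence $\mu(F)=\mu(F'')=\mu(F')$.

By Lemma 3.2, for $n\geq 1$ there is a quotient $F_{j,n}$ of $\pi^{S^j}/p$ with $\Psi(F_{j,n})=\Sigma^jBP_*/I_n$. The same lemma lifts to $\mathcal B$ any Landweber filtration of $\Psi(F)$, for $F\in\mathcal B$. It also lifts the exact sequences
$$0\to\Sigma^{j+d_n}BP_*/I_n\xrightarrow{v_n}\Sigma^jBP_*/I_n\to\Sigma^jBP_*/I_{n+1}\to0.$$
So for each $F\in\mathcal B$ there are integers $c_j$, almost all zero, with
$$\mu(F)=\sum_j c_j\,\mu(F_{j,1})\qquad\text{and}\qquad\operatorname{Hilb}\Psi(F)=\sum_j c_jt^jH_1.$$
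The series $t^jH_1$ are linearly independent. Therefore there is an additive map $\lambda\colon\mathbb Z[t^{\pm1}]H_1\to\mathbb Q$ with $\mu(F)=\lambda(\operatorname{Hilb}\Psi(F))$.

By (2), $F_{j,h}(E)$ is $k$ for even $j$ and $0$ for odd $j$. Thus
$$\lambda(q(t)H_h)=\tfrac12\big(q(1)+q(-1)\big)\qquad\text{for }q\in\mathbb Z[t^{\pm1}].\tag{3}$$

**Step 2: the Hilbert series of the alternating sum.**

Let $D$ be an even integer larger than the dimension of every cell of $X$. For $i\ge D$ we have $F_i(Y)=\pi_i(Y\otimes X)$. Then $F_i(E)=0$, so $\mu(F_i)=0$. For $i\ll0$ we have $F_i=0$.

The sum to be computed is therefore $\lambda(\sum_m z_mt^m)$, where
$$z_m=\sum_{i\le D}(-1)^i\log_p|\pi_{i+m}(\tau_{\ge m}BP\otimes X)|.$$
Consider the cofibre sequence
$$\tau_{\ge m+1}BP\otimes X\to\tau_{\ge m}BP\otimes X\to\Sigma^mH(\pi_mBP)\otimes X.$$
The last term has no homotopy in degrees $\ge m+D$, and its Euler characteristic is zero by (1). So the first two terms have the same Euler characteristic in degrees $\le m+D$. This says that
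$$z_m+z_{m+1}=\log_p|BP_{m+1+D}X|.$$
Write $\operatorname{Hilb}(BP_*X)=g(t)H_{h+1}$. Then
$$\sum_mz_mt^m=q(t)H_h,\qquad\text{where }q(t)=t^{-D}g(t)\,\frac{1-t^{d_h}}{1+t}.$$
Here $q$ is a Laurent polynomial with $q(1)=0$ and $q(-1)=d_h\,g(-1)$. Apply (3) and Lemma 2.1. ∎

## 4. Homotopy fixed points

Complexes of the following kind come from J. Smith's idempotent construction. They were used by Hopkins–Ravenel [Ra2, §8.3] and by Meier–Naumann–Noel [MNN]. We include a proof.

**Lemma 4.1.** *There is a nonzero finite spectrum $W$, with cells in even nonnegative dimensions, such that $E_0W/\mathfrak m$ is a free $k[G]$-module.*

*Proof.* Let $V=\widetilde E_0(\mathbb{CP}^d)/\mathfrak m$. Its dual is $zk[[z]]/(z^{d+1})$, on which $G$ acts through automorphisms of $\Gamma_h$. Choose $d$ so large that the action is faithful.

Consider the partition $((p-1)(d-1),(p-1)(d-2),\dots,p-1)$, and let $r$ be its size. Its hook lengths have the form $pb+c$ with $1\le c\le p-1$. So the associated Young idempotent $\varepsilon$ lies in $\mathbb Z_{(p)}[\Sigma_r]$. Let $W$ be the summand of $(\Sigma^\infty\mathbb{CP}^d)^{\otimes r}$ cut out by $\varepsilon$. Then $E_0W/\mathfrak m=\varepsilon V^{\otimes r}$.

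As a representation of the algebraic group $GL_d$, the module $\varepsilon V^{\otimes r}$ has the Weyl character of this partition. That is the character of the irreducible Steinberg module, so $\varepsilon V^{\otimes r}$ is the Steinberg module. It is therefore projective over $GL_d(\mathbb F_p)$ [Hu, Chapter 9].

By Jordan normal form, every element of order $p$ in $GL_d(k)$ is conjugate into $GL_d(\mathbb F_p)$. So $\varepsilon V^{\otimes r}$ is projective over each subgroup of $G$ of order $p$. These are the only nontrivial elementary abelian subgroups of $G$, because $G$ lies in a division algebra.

By Chouinard's theorem [Cho], a $k[G]$-module is projective if it is projective over every elementary abelian subgroup. Finally, projective $k[G]$-modules are free. ∎

Fix such a $W$, and let $a$ be the rank of $E_0W/\mathfrak m$ over $k[G]$. Then $W$ has $a|G|$ cells. It has type $0$, so it generates $\mathcal C_0$ as a thick subcategory [HS].

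Now let $R$ be an even periodic $\mathbb E_\infty$-ring with a $G$-action and an equivariant $\mathbb E_\infty$-map $E\to R$. Assume that $\pi_0R$ is a finite product of complete Noetherian local rings of residue characteristic $p$. Suppose also that we are given a perfect field $\kappa$ and a $G$-invariant homomorphism $\mathbb W(\kappa)\to\pi_0R$.

The space of $\mathbb E_\infty$-maps from the spherical Witt vectors of $\kappa$ to $R$ is the discrete set $\operatorname{Hom}(\kappa,\pi_0R/p)$ [Lu, Example 5.2.7]. So the given homomorphism lifts canonically to $\mathbb W(\kappa)\to\pi_0R^{hG}$.

**Lemma 4.2.** *Let $z_1,\dots,z_{h-1}\in\pi_0R^{hG}$ map into the Jacobson radical of $\pi_0R$. Suppose that $\pi_0R$ is finite over $Q=\mathbb W(\kappa)[[z_1,\dots,z_{h-1}]]$. Then:*

1. *$R^{hG}\otimes W\simeq R^{a}$ as $R^{hG}$-modules, naturally in $R$.*
2. *The map $\mathbb W(\kappa)[z_1,\dots,z_{h-1}]\to\pi_0R^{hG}$ extends to a ring map $Q\to\pi_0R^{hG}$ lifting $Q\to\pi_0R$.*
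3. *$F(R^{hG})$ is a finitely generated $Q$-module for every coherent $F$.*
4. *The kernel of $\pi_0R^{hG}\to\pi_0R$ is nilpotent.*

*Proof.* (1) Lift a $k[G]$-basis of $E_0W/\mathfrak m$ to $E_0W$. This gives an equivariant $E$-module map from the induced module $\bigoplus_{G}E^a$ to $E\otimes W$. It is an equivalence by Nakayama's lemma. Extend scalars to $R$ and take homotopy fixed points, using that induction and coinduction agree.

(2) As an $R^{hG}$-module, $R$ is complete for the ideal $(p,z_1,\dots,z_{h-1})$. Hence so is the limit $R^{hG}$, and $\pi_0R^{hG}$ is derived complete. A ring map from $\mathbb W(\kappa)[z_1,\dots,z_{h-1}]$ to a derived complete algebra extends uniquely to the completion $Q$.

(3) The finite spectra $A$ for which every $\pi_i(R^{hG}\otimes A)$ is finitely generated over $Q$ form a thick subcategory. It contains $W$ by (1), so it is all of $\mathcal C_0$. Every coherent functor is a quotient of some $\pi^A$.

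(4) If $s$ lies in the kernel, then $R^{hG}[s^{-1}]\otimes W=0$ by (1). Hence $R^{hG}[s^{-1}]=0$, and $s$ is nilpotent. The ring $\pi_0R^{hG}$ is Noetherian by (3), so the kernel is a nilpotent ideal. ∎

We apply this first to $R=E$. Let $x_i\in\pi_0T$ be the norm of $u_i$. It is the class of the equivariant map $S=S^{\otimes G}\to E^{\otimes G}\to E$, and its image in $E_0$ is $\prod_{g\in G}g(u_i)$.

Modulo $(p,u_1,\dots,u_{i-1})$, each $g(u_i)$ is a unit multiple of $u_i$. So the ideal $(p,x_1,\dots,x_{h-1})E_0$ is $\mathfrak m$-primary, and $E_0$ is finite over
$$P=\mathbb W(k)[[x_1,\dots,x_{h-1}]].$$
By Lemma 4.2, $F\mapsto F(T)$ is an exact functor from coherent functors to finitely generated $P$-modules.

## 5. Passing to a geometric point

We use three standard inputs.

**(I) Lurie's theorem** [Lu, Theorem 0.0.8; see also Theorems 3.4.1 and 6.0.3 there, and Da]. Let $R_0$ be a Noetherian $\mathbb F_p$-algebra with finite Frobenius. Let $\mathbf G_0$ be a one-dimensional $p$-divisible group over $R_0$. Assume $\mathbf G_0$ is *nonstationary*: every nonzero derivation from $R_0$ to one of its residue fields gives a nontrivial first-order deformation of the fibre of $\mathbf G_0$.

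Then there is an even, weakly periodic $\mathbb E_\infty$-ring $\mathcal E(R_0,\mathbf G_0)$, functorial in the pair, whose $\pi_0$ is the universal deformation ring of $\mathbf G_0$. The hypothesis is automatic when $R_0$ is a finite product of perfect fields. Moreover $E=\mathcal E(k,\Gamma_h[p^\infty])$, with its usual action.

**(II) Lifting along a $p$-basis.** Let $I$ be a nilpotent ideal in a ring $B$ in which $p$ is nilpotent. A homomorphism $\mathbb W(k)[[y_1,\dots,y_r]]\to B/I$, together with lifts to $B$ of the images of the $y_i$, lifts uniquely to $B$. No continuity is required. This holds because the $y_i$ form a $p$-basis of $k[[y_1,\dots,y_r]]$.

**(III) Deformations of $p$-divisible groups** [Il, §4]. Let $B\to B/J$ be a square-zero extension of rings in which $p$ is nilpotent. Deformations to $B$ of a $p$-divisible group $\mathbf H$ over $B/J$ have no nontrivial automorphisms. Their isomorphism classes form a torsor under $\operatorname{Lie}\mathbf H\otimes\operatorname{Lie}\mathbf H^\vee\otimes J$.

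Let $\mathbf G$ be the universal deformation of $\Gamma_h[p^\infty]$, regarded as a $p$-divisible group over $\operatorname{Spec}E_0$. Let $\overline{\mathbf G}$ be its restriction to $\overline E_0=E_0/p$. The next lemma is the usual openness of versality.

**Lemma 5.1.** *Let $I\subset B$ be a nilpotent ideal containing $p$, and let $f\colon E_0\to B/I$ be any ring homomorphism. Pulling back $\mathbf G$ gives a bijection from lifts of $f$ to $B$ to isomorphism classes of deformations of $f^*\mathbf G$ to $B$.*

*Proof.* The Kodaira–Spencer map
$$\operatorname{Der}(\overline E_0,\overline E_0)\to\operatorname{Lie}\overline{\mathbf G}\otimes\operatorname{Lie}\overline{\mathbf G}^\vee$$
is a map between free $\overline E_0$-modules of rank $h-1$. It is an isomorphism modulo $\mathfrak m$ by universality, so it is an isomorphism.

Now pass from $B/I^n$ to $B/I^{n+1}$, and put $J=I^n/I^{n+1}$. By (II), lifts of a homomorphism form a torsor under $\operatorname{Der}(\overline E_0,\overline E_0)\otimes J$. By (III), deformations form a torsor under $\operatorname{Lie}\overline{\mathbf G}\otimes\operatorname{Lie}\overline{\mathbf G}^\vee\otimes J$. Pullback is equivariant for the Kodaira–Spencer map, so it is bijective. Induct on $n$. ∎

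Lemma 5.1 shows that $\overline{\mathbf G}$ is nonstationary and that its universal deformation ring is $E_0$. Hence the $G$-equivariant map
$$\mathcal E(\overline E_0,\overline{\mathbf G})\to\mathcal E(k,\Gamma_h[p^\infty])=E\tag{4}$$
is an isomorphism on $\pi_0$. Both sides are even and weakly periodic, so it is an equivalence.

**Proposition 5.2.** *Let $\mathfrak p\subset P$ be a prime containing $p$, and let $L$ be an algebraic closure of its residue field. Put $q=p^{h!}$, and let $\sigma$ be the $q$-th power map of $L$. There is an $\mathbb E_\infty$-ring $T'$ with an automorphism $\Phi$ having the following properties, where $J$ is the Jacobson radical of $\pi_0T'$.*

1. *For coherent $F$, the $\pi_0T'$-module $F(T')$ is finitely generated. It is zero if and only if $F(T)_{\mathfrak p}=0$.*
2. *$\pi_0T'/J$ is a finite-dimensional $L$-algebra, and $\Phi$ acts on it $\sigma$-semilinearly.*

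*Proof.* **Step 1: the ring $T'$.**

Let $\xi\colon P\to L$ be the given map. Let $\Omega$ be the finite set of homomorphisms $y\colon E_0\to L$ extending $\xi$. The group $G$ fixes the image of $P$ in $E_0$, so it acts on $\Omega$. The evaluation map $\overline E_0\to L^\Omega$ is equivariant.

Let $\mathbf G_\Omega$ be the pullback of $\overline{\mathbf G}$ to $L^\Omega$, and put
$$R=\mathcal E(L^\Omega,\mathbf G_\Omega),\qquad T'=R^{hG}.$$
Functoriality and (4) give an equivariant $\mathbb E_\infty$-map $E\to R$, and hence a map $T\to T'$.

**Step 2: a flat extension of $P$.**

Let $P'=\mathbb W(L)[[z_1,\dots,z_{h-1}]]$, with maximal ideal $\mathfrak n$. By (II) and passage to the limit, there is a unique lift $\beta\colon P\to P'$ of $\xi$ with
$$\beta(x_i)=[\xi(x_i)]+z_i.$$
Here the brackets denote Teichmüller lifts. We claim that the local homomorphism $P_{\mathfrak p}\to P'$ is faithfully flat.

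The map $b\mapsto\beta(b)-\xi(b)$ is a derivation $P/p\to\mathfrak n/(p,\mathfrak n^2)$ sending $x_i$ to $z_i$. It therefore identifies $\Omega^1_{(P/p)/\mathbb F_p}\otimes L$ with $\mathfrak n/(p,\mathfrak n^2)$. The residue field of $\mathfrak p$ is separable over $\mathbb F_p$, so the conormal map
$$\mathfrak p/(p,\mathfrak p^2)\otimes_P L\to\Omega^1_{(P/p)/\mathbb F_p}\otimes L$$
is injective.

In both regular local rings, $p$ is part of a regular system of parameters. So a regular system of parameters of $P_{\mathfrak p}$ maps to part of one for $P'$. The claim follows from the local criterion for flatness.

**Step 3: $\pi_0R\cong E_0\otimes_PP'$.**

Consider functors on Artinian local rings with residue field $L$. Every such ring is uniquely a $\mathbb W(L)$-algebra. By (II), $P'$ pro-represents lifts of $\xi$.

The finite $P'$-algebra $E_0\otimes_PP'$ is a product of complete local rings indexed by $\Omega$. Its factor at $y$ pro-represents lifts of $y$, since a lift of $y$ restricts to a lift of $\xi$. The factor of $\pi_0R$ at $y$ pro-represents deformations of $y^*\mathbf G$.

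Lemma 5.1 identifies these two functors. We obtain an isomorphism
$$E_0\otimes_PP'\cong\pi_0R\tag{5}$$
of $E_0$-algebras and of $\mathbb W(L)$-algebras.

**Step 4: base change for $T$.**

By (5), Lemma 4.2 applies to $R$ with $\kappa=L$ and $z_i=x_i-[\xi(x_i)]\in\pi_0T'$. So $\pi_0T'$ is a finite $P'$-algebra, and each $F(T')$ is finitely generated.

The two composites
$$P\to\pi_0T\to\pi_0T'\qquad\text{and}\qquad P\xrightarrow{\beta}P'\to\pi_0T'$$
agree on the $x_i$. By (5), they also agree modulo the nilpotent kernel of $\pi_0T'\to\pi_0R$. By (II), they agree modulo every power of $p$. Since $\pi_0T'$ is finite over $P'$, they are equal.

We thus have a natural map
$$\pi_*(T\otimes A)\otimes_PP'\to\pi_*(T'\otimes A)$$
for finite $A$. Both sides are homology theories, by Step 2. The map is an isomorphism for $A=W$, by Lemma 4.2(1) and (5). So it is an isomorphism for all finite $A$.

Taking cokernels gives $F(T)\otimes_PP'\cong F(T')$ for every coherent $F$. Faithful flatness now proves (1).

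**Step 5: Frobenius.**

Every one-dimensional $p$-divisible group of height $h$ over $L$ is isomorphic to exactly one of
$$\Gamma_j[p^\infty]\times(\mathbb Q_p/\mathbb Z_p)^{h-j},\qquad1\le j\le h.$$
These groups are defined over $\mathbb F_p$. The automorphism group over $L$ is $\mathbb S_j\times GL_{h-j}(\mathbb Z_p)$, and all its elements are defined over $\mathbb F_{p^j}\subset\mathbb F_q$. Hence, on the groupoid of such $p$-divisible groups over $L$, the functor $\sigma^*$ is naturally isomorphic to the identity.

The group $\mathbf G_\Omega$ with its $G$-action is a diagram in this groupoid, indexed by the action groupoid of $G$ on $\Omega$. The natural isomorphism therefore gives an automorphism of the pair $(L^\Omega,\mathbf G_\Omega)$ that commutes with $G$ and acts by $\sigma$ on each factor of $L^\Omega$. It induces an automorphism $\Phi$ of $T'$.

The map $\pi_0T'\to\pi_0R$ is finite with nilpotent kernel. So $J$ is the preimage of the Jacobson radical of $\pi_0R$. Thus $\pi_0T'/J$ is an $L$-subalgebra of $L^\Omega$, and (2) follows. ∎

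## 6. Extending length

**Theorem 6.1.** *There is a homomorphism $\rho\colon K_0(\mathcal B)\to\mathbb Z$ such that $\rho(F)=\operatorname{length}_{\mathbb W(k)}F(T)$ whenever $F(T)$ is finite.*

*Proof.* For $d\ge0$, let $\mathcal B_d\subset\mathcal B$ be the Serre subcategory of those $F$ for which the $P$-module $F(T)$ has dimension at most $d$. Then $\mathcal B_{h-1}=\mathcal B$, and $\mathcal B_0$ consists of the $F$ with $F(T)$ finite.

Length defines $\rho$ on $K_0(\mathcal B_0)$. It suffices to show that, for $d\geq1$, every homomorphism $K_0(\mathcal B_{d-1})\to\mathbb Z$ extends to $K_0(\mathcal B_d)$.

Let $\mathcal Q=\mathcal B_d/\mathcal B_{d-1}$. The function
$$F\mapsto\sum_{\dim P/\mathfrak p=d}\operatorname{length}_{P_{\mathfrak p}}F(T)_{\mathfrak p}$$
is finite and additive on $\mathcal B_d$, and it vanishes exactly on $\mathcal B_{d-1}$. So every object of $\mathcal Q$ has finite length.

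**Claim.** *If $F$ is simple in $\mathcal Q$, then every nonzero element of the division ring $\Delta_F=\operatorname{End}_{\mathcal Q}(F)$ has finite multiplicative order.*

Choose $\mathfrak p$ with $\dim P/\mathfrak p=d$ and $F(T)_{\mathfrak p}\ne0$. Then $p\in\mathfrak p$, because a power of $p$ kills $F$. Take $T'$, $\Phi$ and $J$ from Proposition 5.2.

Evaluation at $T'$ is an exact functor from $\mathcal B_d$ to $\pi_0T'$-modules equipped with a $\Phi$-semilinear automorphism. It kills $\mathcal B_{d-1}$ by Proposition 5.2(1), so it factors through $\mathcal Q$. Hence $\Delta_F$ acts $L$-linearly on
$$U=F(T')/J\,F(T'),$$
and this action commutes with a $\sigma$-semilinear bijection of $U$. The $L$-vector space $U$ is finite-dimensional, and it is nonzero by Nakayama's lemma. So $\Delta_F$ embeds in $\operatorname{End}_L(U)$.

Let $M$ be the matrix of an element $\varphi\in\Delta_F$. Since $M$ commutes with a $\sigma$-semilinear bijection, it is conjugate to $\sigma(M)$. Its characteristic polynomial therefore lies in $\mathbb F_q[t]$. Thus $\varphi$ is algebraic over $\mathbb F_p$, and $\mathbb F_p[\varphi]$ is a finite field. This proves the claim.

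Quillen's dévissage theorem [Qu, §5] gives $K_i(\mathcal Q)\cong\bigoplus_FK_i(\Delta_F)$, where $F$ runs over the isomorphism classes of simple objects. So $K_0(\mathcal Q)$ is free. Since $K_1(\Delta_F)$ is a quotient of $\Delta_F^\times$, the claim shows that $K_1(\mathcal Q)$ is torsion.

Quillen's localization theorem [Qu, §5] gives an exact sequence
$$K_1(\mathcal Q)\to K_0(\mathcal B_{d-1})\to K_0(\mathcal B_d)\to K_0(\mathcal Q)\to0.$$
A homomorphism $K_0(\mathcal B_{d-1})\to\mathbb Z$ kills the image of the torsion group $K_1(\mathcal Q)$. It therefore descends to the image of $K_0(\mathcal B_{d-1})$ in $K_0(\mathcal B_d)$. That image is a direct summand, because $K_0(\mathcal Q)$ is free. So the homomorphism extends. ∎

## 7. Proofs of the main results

### Proof of Theorem A

Fix $\rho$ as in Theorem 6.1. Call a functor $\Theta$ from spectra to spectra *admissible* if $\pi_i\Theta\in\mathcal B$ for all $i$, and $\pi_i\Theta(T)=0$ for almost all $i$. For such $\Theta$ put
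$$\rho(\Theta)=\sum_i(-1)^i\rho(\pi_i\Theta)\in\mathbb Z.$$
The homomorphism $\rho$ kills every functor that vanishes on $T$. So the sum is finite, and $\rho$ is additive in cofibre sequences of admissible functors.

We have $T\otimes X=(E\otimes X)^{hG}=0$. Together with Lemma 3.1, this shows that the following three functors are admissible:
$$\Theta_1(Y)=\tau_{\ge0}Y\otimes X,\qquad\Theta_2(Y)=\tau_{\ge0}Y\otimes W\otimes X,\qquad\Theta_3(Y)=\tau_{\ge0}(Y\otimes W)\otimes X.$$

**(a) $\rho(\Theta_2)=a|G|\,\rho(\Theta_1)$.** This follows from the cell filtration of $W$, which has $a|G|$ cells, all of even dimension.

**(b) $\rho(\Theta_3)=\rho(\Theta_2)$.** Since $W$ is connective, there is a natural map $\tau_{\ge0}Y\otimes W\to\tau_{\ge0}(Y\otimes W)$. Let $C(Y)$ be its cofibre. The functors $\pi_jC$ are coherent, and they vanish unless $0\le j\le\dim W$.

By the Postnikov filtration of $C$, it suffices to show that $\rho(HM\otimes X)=0$ for every coherent functor $M$. Here $HM$ sends $Y$ to the Eilenberg–Mac Lane spectrum of $M(Y)$.

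The cellular chain complex of $X$ is a finite direct sum of shifts of complexes $\mathbb Z_{(p)}\xrightarrow{p^e}\mathbb Z_{(p)}$. So $HM\otimes X$ is admissible. Up to the sign of the shift, such a summand contributes
$$\rho(M/p^e)-\rho(M[p^e])=e\,\big(\rho(M/p)-\rho(M[p])\big).$$
This equality follows from the kernel–cokernel sequence of a composite. Summing and using (1), we get
$$\rho(HM\otimes X)=\chi_1(X)\big(\rho(M/p)-\rho(M[p])\big)=0.$$

**(c) $\rho(\Theta_3)=a(p^h-1)\chi_{h+1}(X)$.** The operation $F\mapsto F(-\otimes W)$ is an exact endofunctor of $\mathcal B$. So
$$\mu(F)=\tfrac1a\,\rho\big(F(-\otimes W)\big)$$
defines a homomorphism $K_0(\mathcal B)\to\mathbb Q$. By Lemma 4.2(1), $F(T\otimes W)\cong F(E)^a$ as $P$-modules. Hence $\mu$ satisfies the hypothesis of Proposition 3.3. Since $\pi_i\Theta_3=F_i(-\otimes W)$, that proposition gives (c).

Combining (a), (b) and (c) yields
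$$(p^h-1)\,\chi_{h+1}(X)=|G|\cdot\rho(\Theta_1).$$
The number $\rho(\Theta_1)$ is an integer, and $|G|$ is a power of $p$. So $|G|$ divides $\chi_{h+1}(X)$. Now take $G$ of order $m_p(h)$. ∎

### Proof of Corollary B

(1) The cofibre $X$ of the self-map lies in $\mathcal C_{h+1}$. Let $N$ and $N'$ be the kernel and cokernel of the self-map on $BP$-homology. There is an exact sequence $0\to N'\to BP_*X\to\Sigma N\to0$.

As in Lemma 2.1, write
$$\operatorname{Hilb}N=g_NH_{h+1},\qquad\operatorname{Hilb}N'=g_{N'}H_{h+1},\qquad\operatorname{Hilb}BP_*A=g_AH_h.$$
Then $g_{N'}-g_N=g_A\,(1-t^{id_h})/(1-t^{d_h})$. By Lemma 2.1,
$$\chi_{h+1}(X)=g_{N'}(-1)-g_N(-1)=i\,\chi_h(A).$$
Apply Theorem A.

(2) The cohomology of $BP\langle h\rangle\otimes X$ is induced from the restriction of $H^*X$ to the exterior algebra on $Q_0,\dots,Q_h$. It is therefore free over the Steenrod algebra on the given generators. So $BP\langle h\rangle\otimes X$ is a sum of $e$ even and $o$ odd suspensions of $H\mathbb F_p$.

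Inverting $v_h$ kills this spectrum, so $X\in\mathcal C_{h+1}$. Moreover $\chi_{h+1}(X)=e-o$. Apply Theorem A. ∎
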